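\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\Ex}[1]{\operatorname{\mathbf E}\left[#1\right]}
\newcommand{\prob}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\ind}[1]{\mathbb{I}\left[#1\right]}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\opt}{\texttt{opt}}
\newcommand{\SP}{\texttt{Score}}
\newcommand{\Sample}{\texttt{Sample}}

\title{Prophet inequality beyond subadditive buyers:\\ the linear cost of bounded complementarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial auctions with $m$ items and independent buyers whose valuations are subadditive except for complementarities among a few items. Constant prophet inequalities are known for subadditive valuations, and $O(k)$ prophet inequalities for MPH-$k$ valuations. Neither result covers the other, and for valuations of superadditive width $d$ the known tools give a ratio of $O(d\log m)$. We remove the dependence on $m$. Our policy is $200(d+1)$-competitive on a class that contains all subadditive valuations, all MPH-$(d+1)$ valuations, and all valuations of superadditive width at most $d$, and that is closed under sums and maxima. The guarantee holds against the ex-ante configuration LP and for every arrival order. The policy uses random item scores defined by a fixed-point equation, whose solution we sample exactly in expected polynomial time. A lower bound of $(d+1)/3$ shows that the optimal ratio for this class is $\Theta(d+1)$.
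\end{abstract}

\section{Introduction}
\label{sec:intro}

A prophet inequality bounds how much a decision maker loses by not seeing the future. In the original problem of Krengel and Sucheston~\cite{KS77}, independent non-negative rewards $V_1,\dots,V_n$ are shown one at a time and only one may be kept. Some stopping time $\tau$ always satisfies
\begin{equation}
\label{eq:classic}
2\cdot\Ex{V_\tau}\ \ge\ \Ex{\max_i V_i}.
\end{equation}
Inequality~\eqref{eq:classic} describes the sale of one item to buyers who arrive online. In a \emph{combinatorial auction} there are $m$ items, each buyer has a random valuation over bundles, and the seller must decide what a buyer gets as soon as she arrives. The best possible factor now depends on the valuations. It remains $2$ for XOS valuations~\cite{FGL15}, and it grows polynomially with $m$ for arbitrary monotone ones.

\paragraph{Subadditivity and complements.}
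Two lines of work go beyond XOS. The first allows all \emph{subadditive} valuations but no complements. Correa and Cristi~\cite{CC23} proved a ratio of $6$, which was recently improved to $4$~\cite{KMRS26}. The second allows complements. For MPH-$k$ valuations, which are maxima of non-negative combinations of hyperedges with at most $k$ items~\cite{FFIILS15}, item prices give a ratio of $4k-2$~\cite{DFKL17}.

The two lines do not meet. A single complementary pair destroys subadditivity, and no fixed level of the MPH hierarchy contains all subadditive valuations. For example, neither result applies to a buyer who needs two licences in order to operate and then has a subadditive value for equipment.

\paragraph{Superadditive width.}
Chen, Teng and Zhang~\cite{CTZ19} introduced a hierarchy whose bottom level is exactly the subadditive class. A valuation has \emph{superadditive width} at most $d$ if the marginal value of a bundle, given any set of other items, is at most its marginal value given some $d$ or fewer of those items. They analyze auctions for this hierarchy by approximating such valuations with MPH-$O(d)$ valuations, which costs a factor $O(\log m)$. Together with~\cite{DFKL17} this yields an $O(d\log m)$ prophet inequality. To our knowledge, no ratio independent of $m$ was known even for $d=1$. Does the constant guarantee for subadditive buyers survive bounded complementarities, and at what cost?

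\paragraph{Our results.}
We show that it survives and that the cost is linear. We work with a class $\cG_d$, defined in Section~\ref{sec:prelim}, which consists of maxima of sums of terms. A term may have superadditive width $d$, and it may also be worthless unless the buyer owns $d$ particular items. The class contains every valuation mentioned above with width at most $d$ or MPH level at most $d+1$, as well as the licence example when $d\ge2$.

We give a $200(d+1)$-competitive policy for $\cG_d$ (Theorem~\ref{th:main}). It competes with the ex-ante configuration LP, and the arrival order may depend on all valuations and on the policy's random bits.\footnote{For a known fixed order the ratio can also be achieved truthfully. As observed in~\cite{CC23}, the optimal online policy is implemented by charging for each bundle the decrease that its sale causes in the optimal expected future welfare.} No online algorithm beats $(d+1)/3$ against the prophet (Theorem~\ref{th:lower}), so the order of growth for $\cG_d$ is settled. For the subclass of valuations of width at most $d$, the bound $O(d)$ is tight against the LP, but against the prophet we only know that it is within a factor $O(\log d)$ of optimal. We have not optimized the constant. On subadditive or MPH valuations alone, the specialized results above have better constants.

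The proof has two parts. The first extends the random scores of~\cite{CC23,MNPSSS26} from two symmetric copies of the market to $\Theta(d)$ copies. We need the extension twice, once to beat a threshold and once to avoid earlier sales. As a result it works only if the expected demand for each item is $O(1/d^2)$, and on its own it gives a ratio of $O(d^2)$.

The second part recovers a factor of $d$. Suppose that serving each buyer greedily with probability $\Theta(1/d)$ performs badly. We show that her value must then lie in a thin random \emph{core} of her bundle together with $O(d)$ further items. The cores have demand $O(1/d^2)$, so scores can handle them. The further items can be sold greedily. A random \emph{zone} of items, drawn in advance, keeps the two kinds of sales from interfering.

\subsection{Related Work}
\label{sec:related}

Feige~\cite{Feige09} showed that the configuration LP can be rounded offline with a loss of $2$ for subadditive buyers. Online, D\"utting, Kesselheim and Lucier~\cite{DKL20} obtained $O(\log\log m)$ with item prices. The constant of Correa and Cristi~\cite{CC23} was made algorithmic by MacRury et al.~\cite{MNPSSS26} and improved by Kroll et al.~\cite{KMRS26}. Chawla and Dang~\cite{CD26} obtain a constant from a single sample per buyer. The optimal constant is strictly larger than $2$~\cite{CZ26,KMRS26}.

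\paragraph{Complements.}
Other measures of complementarity include hypergraph rank~\cite{ABDR12} and supermodular degree~\cite{FI13}. When every buyer wants at most $k$ items, item prices give a ratio of $k+1$~\cite{CCFPW22}. Fotakis, Platanos and Tolias~\cite{FPT26} prove a lower bound of $\Omega(k/\log k)$ already for single-minded buyers.

Closest to our work are~\cite{CC23} and~\cite{MNPSSS26}. From the former we take the comparison of scores with a sampled threshold, and the symmetry between the real and the sampled market, known as the mirror lemma. From the latter we take scores of the form ``one plus a sampled threshold'' and their recursive generation; see also~\cite{KMRS26}. The many-copy version of these arguments, the cores and the zone are new. Our lower bound applies the standard partition systems of~\cite{Feige98,DNS10} in the way that~\cite{EH26} applies them to XOS buyers.

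\section{Preliminaries}
\label{sec:prelim}

Let $M$ be a set of $m$ items. There are $n$ buyers, and buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. The valuations are drawn independently from known distributions, with $\Ex{v_i(M)}<\infty$. When buyer $i$ arrives, the algorithm learns $v_i$ and irrevocably gives her a set $X_i$ of unsold items. The goal is to maximize $\Ex{\sum_i v_i(X_i)}$.

\paragraph{Valuations.}
Write $f(S\mid T)=f(S\cup T)-f(T)$. Following~\cite{CTZ19}, a set $T$ is \emph{superadditive} for $f$ if some $S\subseteq M\setminus T$ satisfies $f(S\mid T)>f(S\mid T')$ for all $T'\subsetneq T$. The superadditive width of $f$ is the largest size of such a set.

We need only the following weaker property. Call a monotone function $h:2^M\to\mathbb{R}_+$, possibly with $h(\emptyset)>0$, \emph{$d$-assisted} if for all $X\subseteq A\subseteq M$ there is a set $H$ with
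\begin{equation}
\label{eq:assisted}
H\subseteq X,\qquad |H|\le d,\qquad h(A)\le h(X)+h\big((A\setminus X)\cup H\big).
\end{equation}
For $d=0$ this is subadditivity.

\begin{fact}
\label{fact:width}
A valuation $f$ of superadditive width at most $d$ is $d$-assisted.
\end{fact}
\begin{proof}
Let $Y=A\setminus X$, and let $H$ be a smallest subset of $X$ that maximizes $f(Y\mid H)$. Then $H$ is superadditive, so $|H|\le d$. Moreover $f(A)-f(X)=f(Y\mid X)\le f(Y\mid H)\le f(Y\cup H)$.
\end{proof}

A \emph{term} is a function $f(X)=h(X)\cdot\ind{Q\subseteq X}$, where $h$ is $d$-assisted and the \emph{gate} $Q$ has at most $d$ items. The class $\cG_d$ consists of the valuations that are maxima of finitely many finite sums of terms. By Fact~\ref{fact:width} it contains all valuations of width at most $d$. It also contains MPH-$(d+1)$. Indeed, a hyperedge $Q\cup\{j\}$ of weight $w$ is the term with gate $Q$ and $h(X)=w\cdot\ind{j\in X}$.

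\paragraph{Approximation guarantees.}
Let $\opt$ be the expected welfare of the best allocation in hindsight. An algorithm is \emph{$\rho$-competitive} if $\rho\cdot\Ex{\sum_i v_i(X_i)}\ge\opt$.

We compete with a stronger benchmark. A \emph{plan} assigns to each buyer a random bundle $S_i$, drawn as a function of $v_i$ and independent private randomness, such that
\begin{equation}
\label{eq:plan}
\sum_{i}\prob{j\in S_i}\le 1\qquad\text{for every } j\in M.
\end{equation}
The value of the plan is $\sum_i\Ex{v_i(S_i)}$, and the best value of a plan is the optimum of the ex-ante configuration LP. Some plan has value $\opt$: for each $i$ separately, draw fresh valuations for the other buyers, and let $S_i$ be her bundle in an optimal allocation of the resulting profile.

Our upper bound allows an \emph{almighty} adversary~\cite{FSZ16}, who chooses the arrival order after seeing all valuations and random bits. Our lower bound uses a known fixed order.

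\section{Online Algorithm}
\label{sec:alg}

Fix a plan, and set
\[
\lambda=\frac{1}{16(d+1)},\qquad r=2(d+1).
\]
Let $\N=\{0,1,2,\dots\}$. Maxima of vectors in $\N^M$ are taken coordinate-wise. The policy $\SP(\mu)$ has one parameter, a distribution $\mu$ on $\N^M$, and uses the following random objects. All draws are independent.
\begin{itemize}
\item Buyer $i$ is \emph{active} with probability $\lambda$. Her \emph{request} $R_i$ is $S_i$ if she is active and $\emptyset$ otherwise.
\item A \emph{shadow} is the union of fresh copies of $R_1,\dots,R_n$.
\item The \emph{core} of buyer $i$ is $K_i=R_i\cap T_i$, where $T_i$ is a shadow drawn for her alone.
\item Her \emph{score vector} $b_i$ is zero outside $K_i$. On $K_i$ it equals one plus the maximum of $r-1$ fresh samples from $\mu$.
\end{itemize}
Let $\nu$ be the distribution of $\max_i b_i$. By~\eqref{eq:plan}, a shadow $T$ and the cores satisfy
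\begin{equation}
\label{eq:loads}
\prob{j\in T}\le\lambda,\qquad \sum_i\prob{j\in K_i}\le\lambda^2\qquad\text{for every } j\in M.
\end{equation}
Before any buyer arrives, $\SP(\mu)$ picks one of two modes.
\begin{enumerate}
\item \emph{Greedy mode}, with probability $1/5$. Buyer $i$ receives all unsold items of $R_i$.
\item \emph{Protected mode}, with probability $4/5$. Draw a shadow $Z$, called the \emph{zone}. Draw a threshold vector $\theta$ as the maximum of $r-1$ fresh samples from $\nu$. Buyer $i$ receives all unsold items of
\[
(R_i\setminus Z)\ \cup\ \{j\in Z:\ b_{ij}>\theta_j\}.
\]
\end{enumerate}

\subsection{Analysis of the two modes}
\label{sec:modes}

In this subsection $\mu$ is arbitrary. Fix a buyer $i$, and condition on $v_i$, on $S_i=S$, and on her being active. Fix also a term $f(X)=h(X)\cdot\ind{Q\subseteq X}$ with $Q\subseteq S$, so that $f(S)=h(S)$. We drop the index $i$ and write $T$, $K=S\cap T$, $b$ and $X$ for her shadow, core, score vector and allocation.

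To describe the competition, take the other $n-1$ real buyers together with an independent, unconditioned copy of buyer $i$. Let $U$ be the union of their requests and $p$ the maximum of their score vectors. Then $U$ is distributed as a shadow and $p\sim\nu$. The two depend on each other, but the pair $(U,p)$ is independent of $(T,b,Z,\theta)$.

\paragraph{Greedy mode.}
In every arrival order $X\supseteq S\setminus U$. Therefore
\begin{equation}
\label{eq:greedy}
\Ex{f(X)\mid\text{greedy}}\ \ge\ g,\qquad\text{where } g=\Ex{f(S\setminus U)}.
\end{equation}
Since $T$ and $Z$ are shadows too, $g=\Ex{f(S\setminus T)}=\Ex{f(S\setminus Z)}$.

\paragraph{Protected mode.}
An item outside $Z$ can only be sold to a buyer who requests it. An item in $Z$ can only be sold to a buyer whose score exceeds its threshold. Hence, in every arrival order,
\begin{equation}
\label{eq:received}
X\ \supseteq\ \big(S\setminus(Z\cup U)\big)\cup(Y\cap Z),\qquad\text{where } Y=\{j\in K:\ b_j>\theta_j\ge p_j\}.
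\end{equation}
The next lemma locates the value that the greedy mode misses. It lies in $K\cap Z$ and at most $2d$ items outside the zone.

\begin{lemma}
\label{lem:core}
There are an event $\cE$ and a set $J$, both determined by $(T,Z)$, such that $|J|\le2d$, the inclusions $Q\subseteq J\subseteq S\setminus Z$ hold on $\cE$, and
\[
\Ex{\ind{\cE}\cdot h\big((K\cap Z)\cup J\big)}\ \ge\ \tfrac{13}{16}f(S)-2g.
\]
\end{lemma}
\begin{proof}
Apply~\eqref{eq:assisted} to $S\setminus T\subseteq S$. We get a set $H\subseteq S\setminus T$, determined by $T$, with $|H|\le d$ and
\[
h(S)\le h(S\setminus T)+h(A),\qquad\text{where } A=K\cup H\subseteq S.
\]
If $Q\cap T=\emptyset$, then $h(S\setminus T)=f(S\setminus T)$. Thus $\ind{Q\cap T=\emptyset}\cdot f(S)\le f(S\setminus T)+h(A)$, and~\eqref{eq:loads} gives
\begin{equation}
\label{eq:first_split}
\Ex{h(A)}\ \ge\ (1-d\lambda)f(S)-g.
\end{equation}
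Next apply~\eqref{eq:assisted} to $A\setminus Z\subseteq A$. We get $H'\subseteq A\setminus Z$ with $|H'|\le d$ and
\[
h(A)\ \le\ h(A\setminus Z)+h\big((A\cap Z)\cup H'\big)\ \le\ h(S\setminus Z)+h\big((A\cap Z)\cup H'\big).
\]
Let $J=Q\cup H'$, and let $\cE$ be the event that $Z$ is disjoint from $Q\cup H$. On $\cE$ we have $J\subseteq S\setminus Z$, $A\cap Z=K\cap Z$ and $h(S\setminus Z)=f(S\setminus Z)$. Consequently,
\[
\ind{\cE}\cdot h(A)\ \le\ f(S\setminus Z)+\ind{\cE}\cdot h\big((K\cap Z)\cup J\big).
\]
The sets $A$ and $H$ depend only on $T$, and $\prob{\cE\mid T}\ge1-2d\lambda$ by~\eqref{eq:loads}. Taking expectations and using~\eqref{eq:first_split},
\[
\Ex{\ind{\cE}\cdot h\big((K\cap Z)\cup J\big)}\ \ge\ (1-2d\lambda)\big((1-d\lambda)f(S)-g\big)-g\ \ge\ (1-3d\lambda)f(S)-2g.
\]
Finally, $3d\lambda\le3/16$.
\end{proof}

Given $(T,Z)$, define $\varphi(B)=h\big((B\cap Z)\cup J\big)$ for $B\subseteq M$. This is the worth of $B$ inside the zone to a buyer who already owns $J$. Lemma~\ref{lem:core} is a lower bound on $\Ex{\ind{\cE}\cdot\varphi(K)}$.

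\begin{lemma}
\label{lem:protected}
On $\cE$ the function $\varphi$ is $d$-assisted, and
\[
\Ex{f(X)\mid\text{protected}}\ \ge\ \Ex{\ind{\cE}\cdot\big(\varphi(Y)-2d\lambda\cdot\varphi(K)\big)}.
\]
\end{lemma}
\begin{proof}
Assume $\cE$, so that $J\cap Z=\emptyset$. Clearly $\varphi$ is monotone and non-negative. Let $B'\subseteq B$, and apply~\eqref{eq:assisted} for $h$ to $(B'\cap Z)\cup J\subseteq(B\cap Z)\cup J$. We get $H''\subseteq(B'\cap Z)\cup J$ with $|H''|\le d$ and
\[
\varphi(B)\ \le\ \varphi(B')+h\big(((B\setminus B')\cap Z)\cup H''\big)\ \le\ \varphi(B')+\varphi\big((B\setminus B')\cup(H''\cap Z)\big).
\]
Since $H''\cap Z\subseteq B'$, the function $\varphi$ is $d$-assisted.

If $J\cap U=\emptyset$, then $X\supseteq(Y\cap Z)\cup J\supseteq Q$ by~\eqref{eq:received}, so $f(X)\ge\varphi(Y)$. In all cases $f(X)\ge0$ and $\varphi(Y)\le\varphi(K)$. Hence, on every outcome,
\[
f(X)\ \ge\ \ind{\cE}\cdot\big(\varphi(Y)-\ind{J\cap U\ne\emptyset}\cdot\varphi(K)\big).
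\]
The shadow $U$ is independent of $(T,Z)$, so $\prob{J\cap U\neq\emptyset\mid T,Z}\le2d\lambda$ by~\eqref{eq:loads}.
\end{proof}

\subsection{Choice of the score distribution}
\label{sec:choice}

It remains to choose $\mu$ so that $Y$ keeps a constant fraction of $\varphi(K)$. A buyer can lose an item of her core because her score is too low or because another buyer took it. We make each of the two lost sets one of $r$ disjoint and exchangeable sets. The following fact explains why this is enough.

\begin{fact}
\label{fact:partition}
Let $\varphi$ be $d$-assisted, and let $L_1,\dots,L_r$ be pairwise disjoint. Then every set $A$ satisfies
\[
\frac1r\sum_{a=1}^r\varphi(A\setminus L_a)\ \ge\ \frac12\,\varphi(A).
\]
\end{fact}
\begin{proof}
Let $x_a=\varphi(A\setminus L_a)$, and assume that $x_1$ is the smallest of these numbers. By~\eqref{eq:assisted} there is $H\subseteq A\setminus L_1$ with $|H|\le d$ and $\varphi(A)\le x_1+\varphi((A\cap L_1)\cup H)$. At least $r-1-d=d+1$ of the sets $L_2,\dots,L_r$ avoid $H$. For each such $L_a$ we have $(A\cap L_1)\cup H\subseteq A\setminus L_a$, and so $x_a\ge\varphi(A)-x_1$. Choose $d+1$ such indices. The other $d+1$ indices satisfy $x_a\ge x_1$, so $\sum_a x_a\ge(d+1)\varphi(A)$.
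\end{proof}

We ask that $\mu$ be the distribution of the highest score in $r$ independent markets:
\begin{equation}
\label{eq:fixed}
\max(p^1,\dots,p^r)\sim\mu\qquad\text{for independent } p^1,\dots,p^r\sim\nu.
\end{equation}
This is a fixed-point equation, because $\nu$ is defined through $\mu$. We assume a solution here and construct one in Section~\ref{sec:solve}.

\begin{lemma}
\label{lem:scores}
Suppose that $\mu$ satisfies~\eqref{eq:fixed}. Condition on $(T,Z)$, and let $\varphi$ be any fixed $d$-assisted function. Then $\Ex{\varphi(Y)}\ge\varphi(K)/4$.
\end{lemma}
\begin{proof}
Put $p^1=p$. Write $\theta=\max(p^2,\dots,p^r)$, and $b=1+\max(P^2,\dots,P^r)$ on $K$, in terms of the samples that define them. The vectors $p^a\sim\nu$ and $P^c\sim\mu$ are mutually independent. Let $P^1=\max(p^1,\dots,p^r)$. By~\eqref{eq:fixed}, the vectors $P^1,\dots,P^r$ are independent samples from $\mu$. Define
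\[
W=\{j\in K:\ b_j>P^1_j\},\qquad
D_a=\Big\{j:\ p^a_j>\max_{c\ne a}p^c_j\Big\},\qquad
L_a=\Big\{j:\ P^a_j>\max_{c\ne a}P^c_j\Big\}.
\]
The sets $D_1,\dots,D_r$ are pairwise disjoint, and so are $L_1,\dots,L_r$.

If $j\in W\setminus D_1$, then $b_j>P^1_j\ge\theta_j\ge p_j$. Thus $Y\supseteq W\setminus D_1$. Permuting $p^1,\dots,p^r$ preserves the joint distribution, leaves $W$ unchanged, and permutes the sets $D_a$. By Fact~\ref{fact:partition},
\[
\Ex{\varphi(Y)}\ \ge\ \Ex{\varphi(W\setminus D_1)}\ =\ \Ex{\frac1r\sum_a\varphi(W\setminus D_a)}\ \ge\ \frac12\Ex{\varphi(W)}.
\]
Scores are integers, so for $j\in K$ the inequality $b_j>P^1_j$ is equivalent to $\max_{c\ge2}P^c_j\ge P^1_j$. In other words, $W=K\setminus L_1$. The sets $L_a$ are identically distributed, and Fact~\ref{fact:partition} gives $\Ex{\varphi(W)}\ge\varphi(K)/2$.
\end{proof}

\begin{theorem}
\label{th:main}
Let all valuations lie in $\cG_d$. For every plan there is a distribution $\mu$ such that, against an almighty adversary, $\SP(\mu)$ satisfies
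\[
\Ex{\sum_i v_i(X_i)}\ \ge\ \frac{1}{200(d+1)}\sum_i\Ex{v_i(S_i)}.
\]
In particular, there is a $200(d+1)$-competitive online algorithm for $\cG_d$.
\end{theorem}
\begin{proof}
Let $\mu$ solve~\eqref{eq:fixed}, and consider the buyer and the term $f$ fixed in Section~\ref{sec:modes}. Lemmas~\ref{lem:protected}, \ref{lem:scores} and~\ref{lem:core}, in this order, give
\[
\Ex{f(X)\mid\text{protected}}\ \ge\ \Big(\frac14-2d\lambda\Big)\Ex{\ind{\cE}\cdot\varphi(K)}\ \ge\ \frac18\Big(\frac{13}{16}f(S)-2g\Big),
\]
where we used $2d\lambda\le1/8$. When we combine this with~\eqref{eq:greedy}, the quantity $g$ cancels:
\[
\Ex{f(X)}\ \ge\ \frac15\,g+\frac45\cdot\frac18\Big(\frac{13}{16}f(S)-2g\Big)\ =\ \frac{13}{160}f(S).
\]
The same bound holds trivially for a term whose gate is not contained in $S$.

Since $v_i\in\cG_d$, some sum of terms is at most $v_i$ on every set and equals $v_i$ on $S$. The policy does not depend on the choice of a term, so we may add the bound over these terms. This gives $\Ex{v_i(X)}\ge\frac{13}{160}v_i(S)$, conditioned on $v_i$, on $S_i=S$ and on $i$ being active. Removing the conditioning,
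\[
\Ex{v_i(X_i)}\ \ge\ \frac{13\lambda}{160}\Ex{v_i(S_i)}\ =\ \frac{13}{2560(d+1)}\Ex{v_i(S_i)}\ \ge\ \frac{\Ex{v_i(S_i)}}{200(d+1)}.
\]
We sum over the buyers. The arrival order entered only through the inclusions $X\supseteq S\setminus U$ and~\eqref{eq:received}, which hold for all orders simultaneously.
\end{proof}

\subsection{Algorithmic solution to the fixed-point equation~\eqref{eq:fixed}}
\label{sec:solve}

Substituting the definition of the scores turns~\eqref{eq:fixed} into the following requirement. If $K_{a,i}$ is a copy of the core of buyer $i$, $P^{a,i,c}\sim\mu$, and all these objects are independent, then the vector
\begin{equation}
\label{eq:unfolded}
P_j=\max_{a\in[r],\ i\in[n]}\ \ind{j\in K_{a,i}}\cdot\Big(1+\max_{c\in[r-1]}P^{a,i,c}_j\Big),\qquad j\in M,
\end{equation}
must have distribution $\mu$. The distribution of a core does not involve $\mu$. Algorithm~\ref{alg:sample} evaluates~\eqref{eq:unfolded} recursively, and computes only the coordinates that can affect the answer.

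\begin{algorithm}[ht]
\KwIn{A non-empty set $A\subseteq M$.}
\KwOut{A vector $P\in\N^A$.}
$P\gets0$\;
\For{$a\in[r]$ and $i\in[n]$}{
draw a fresh core $K$ of buyer $i$\;
\If{$K\cap A\ne\emptyset$}{
let $P'$ be the maximum of $r-1$ independent calls to $\Sample(K\cap A)$\;
$P_j\gets\max(P_j,\,1+P'_j)$ for all $j\in K\cap A$\;
}
}
\Return $P$\;
\caption{The procedure $\Sample(A)$.}
\label{alg:sample}
\end{algorithm}

\begin{theorem}
\label{th:sample}
The procedure $\Sample(M)$ makes at most $1+m/63$ calls in expectation, and the distribution of its output solves~\eqref{eq:fixed}.
\end{theorem}
\begin{proof}
Consider the infinite rooted tree in which the children of each node are indexed by triples $(a,i,c)\in[r]\times[n]\times[r-1]$. For every node and every pair $(a,i)$, draw an independent core of buyer $i$, and use it to label the edges to the $r-1$ children $(a,i,\cdot)$.

Call a downward path a \emph{$j$-path} if all its labels contain $j$. By~\eqref{eq:loads}, the expected number of $j$-paths of length $t$ from a given node is
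\[
\Big(r(r-1)\sum_i\prob{j\in K_i}\Big)^t\ \le\ (r\lambda)^{2t}\ =\ 64^{-t}.
\]
Therefore, almost surely, for every node $u$ and item $j$, the length $P^u_j$ of the longest $j$-path from $u$ is finite. The vectors $P^u$ have a common distribution $\mu$. Splitting off the first edge of a path shows that the vectors of a node and of its children are related by~\eqref{eq:unfolded}. The children's vectors depend on disjoint subtrees, so they are independent of one another and of the labels at their parent. Hence $\mu$ solves~\eqref{eq:fixed}.

Now run $\Sample(M)$ on these cores. Let $A_u$ be the intersection of the labels on the path from the root to $u$, with $A_u=M$ at the root. A call is made at $u$ exactly when $A_u\ne\emptyset$, and its argument is $A_u$. The expected number of calls is thus at most $1+m\sum_{t\ge1}64^{-t}=1+m/63$. In particular the tree of calls is almost surely finite. By induction from its leaves, the call at $u$ returns the restriction of $P^u$ to $A_u$.
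\end{proof}

Each call draws $rn$ cores, and each core needs $n+1$ bundles from the plan. The policy needs at most $r^2n$ samples from $\mu$. Given a sampler for the plan, $\SP(\mu)$ therefore runs in expected time polynomial in $n$, $m$ and $d$. It never inspects the decomposition of a valuation into terms.

\section{Lower Bound}
\label{sec:lower}

Against the LP, a linear lower bound holds already for single-minded buyers. Take a projective plane of order $q\le d$, with one buyer of value $1$ for each line. These valuations have width at most $d$. Giving each buyer her line with probability $1/(q+1)$ is a plan of value at least $q$, while any two lines intersect. For $d\ge2$ we may take a prime $q\ge d/2$. Against the prophet, the bound $\Omega(d/\log d)$ for single-minded buyers is due to~\cite{FPT26}. We now give a linear bound against the prophet for $\cG_d$.

Let $k=d+1$ and $N=n^3$. The buyers arrive in the order $1,\dots,n$, and their types $t_1,\dots,t_n$ are independent and uniform in $[N]$. The items are all maps $\omega:[N]^n\to[n]$. For a buyer $i$ and a vector $y\in[N]^n$, let $B_{i,y}=\{\omega:\ \omega(y)=i\}$. Buyer $i$ has the valuation
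\[
v_i(X)=\max_{y:\ y_i=t_i}\left(\frac{|X\cap B_{i,y}|}{|B_{i,y}|}\right)^{k}.
\]
Each expression under the maximum is the probability that $k$ independent uniform items of $B_{i,y}$ all lie in $X$. It is therefore a non-negative combination of hyperedges of size at most $k$, and $v_i\in\cG_d$.

One can think of $y$ as a guess of all the types. The prophet takes $y=(t_1,\dots,t_n)$. The sets $B_{1,y},\dots,B_{n,y}$ are disjoint, so $\opt=n$.

Now consider an online algorithm. Let $y^i$ be the first vector that attains the maximum in $v_i(X_i)$, and let $x_i=|X_i\cap B_{i,y^i}|/|B_{i,y^i}|$. The vector $y^i$ is determined by $t_1,\dots,t_i$ and the algorithm's random bits. For $i<i'$, the equality $y^i=y^{i'}$ requires $y^i_{i'}=t_{i'}$, which has probability $1/N$. So $y^1,\dots,y^n$ are distinct except with probability at most $n^2/(2N)$. The welfare never exceeds $n$, and the exceptional event contributes at most $1/2$ to its expectation.

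Suppose that the vectors are distinct. For a uniformly random item, the events $B_{i,y^i}$ are then independent and have probability $1/n$ each. Relabel the buyers so that $x_1\ge\dots\ge x_n$. The sets $X_i\cap B_{i,y^i}$ are disjoint, so for every $u\le n$,
\[
\frac{u\,x_u}{n}\ \le\ \sum_{i\le u}\frac{x_i}{n}\ \le\ 1-\Big(1-\frac1n\Big)^{u}\ \le\ \frac un-\binom u2\frac1{n^2}+\binom u3\frac1{n^3},
\]
where the last step is a Bonferroni inequality. It follows that
\[
x_u\ \le\ 1-\frac{u-1}{2n}+\frac{(u-1)(u-2)}{6n^2}\ \le\ 1-\frac{u-1}{3n},
\]
and the welfare is
\[
\sum_{u=1}^n x_u^k\ \le\ \sum_{s\ge0}e^{-ks/(3n)}\ \le\ 1+\frac{3n}{k}.
\]
Every online algorithm thus has expected welfare at most $3/2+3n/k$, while $\opt=n$. Letting $n$ grow proves the following.

\begin{theorem}
\label{th:lower}
For every $d\ge0$ and $\varepsilon>0$, no online algorithm for $\cG_d$ is $\big(\frac{d+1}{3}-\varepsilon\big)$-competitive, even when the arrival order is known. Together with Theorem~\ref{th:main}, the optimal competitive ratio for $\cG_d$ is $\Theta(d+1)$.
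\end{theorem}

\end{document}
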